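\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1:} {\it #2}}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{\bf On DP-Degree Colorable Digraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Bellitto, Schweser and Stiebitz determined all minimal
obstructions to DP-coloring a connected digraph in which every vertex has at
least as many colors as the larger of its in-degree and its out-degree. We give
a short, self-contained proof of their theorem. It rests on one consequence of
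greedy coloring: whenever the uncolored part of an obstruction is connected and
has no separating vertex, all its non-zero in- and out-degrees are equal, and
the colors still available are perfectly matched along its arcs. No vertex is
ever recolored, and the theorem for undirected graphs, on which the original
proof relies, comes out as a special case.
\end{abstract}

\section{Introduction}

A coloring of a digraph, in the sense of Neumann-Lara~\cite{NL}, assigns colors
to the vertices so that no directed cycle is monochromatic. If the digraph arises
from a graph by turning each edge into two opposite arcs, these are just the
proper colorings of the graph. Thus every theorem on graph coloring raises a
question about digraphs. Brooks' theorem~\cite{Br} was carried over by
Mohar~\cite{Mo}; see Aboulker and Aubian~\cite{AA} for a gap in that argument and
for four complete proofs. Harutyunyan and Mohar~\cite{HM} obtained the list
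version, in which each vertex $v$ must take its color from a prescribed set $L(v)$.

\begin{theorem}[Harutyunyan and Mohar]\label{thm:HM}
If a connected digraph $D$ has no coloring from lists of sizes
$|L(v)|\ge\max\{d_D^+(v),d_D^-(v)\}$, then $d_D^+(v)=d_D^-(v)$ for every vertex
$v$, and each block of $D$ is a directed cycle, a bidirected odd cycle or a
complete digraph.
\end{theorem}

In a DP-coloring, a notion due to Dvo\v{r}\'ak and Postle~\cite{DP}, each edge
carries its own matching, which specifies the pairs of colors that conflict.
Bernshteyn, Kostochka and Pron~\cite{BKP} found the graphs that cannot always be
DP-colored when each vertex has as many colors as neighbors. Kim and
Ozeki~\cite{KO} described the matchings responsible, and Schweser~\cite{Sch}
treated hypergraphs. Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BBSS}
then defined DP-colorings of digraphs and described all minimal obstructions.
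This result, which is Theorem~7 in~\cite{BBSS} and Theorem~\ref{thm:main} below,
strengthens Theorem~\ref{thm:HM}.

Their proof is the only one known to us. It moves an uncolored vertex around the
cycles of the underlying graph by repeated recoloring. Seven claims deal with
triangles, digons, $K_4$, $K_4$ minus an edge, induced cycles and chords, and the
bidirected case is handed over to the undirected theorem. Later generalizations
of Brooks' theorem to variable degeneracy concern DP-colorings of undirected
graphs~\cite{KSS} or digraphs with a common set of colors~\cite{BSS,GPR}, and so
do not include the result.

In this paper we replace the recoloring, the analysis of cycles and the appeal to
the undirected theorem by one counting statement, Proposition~\ref{prop:key}. It
determines both the digraph and its matchings. Beyond the definitions, only
textbook facts about blocks are assumed.

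Several ingredients are borrowed. Coloring greedily towards a fixed vertex, and
inspecting the end-blocks left after deleting a vertex, are ideas from Lov\'asz's
proof of Brooks' theorem~\cite{Lo}; see also~\cite{AA,BKP}. The closest precursor
of Proposition~\ref{prop:key} is \cite[Lemmas~12--14]{BKP}, where a
$2$-connected undirected obstruction is shown to be regular, with perfect
matchings on its edges. Keeping separate accounts for in-arcs and out-arcs is in
the spirit of Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{GPR}. Our
treatment of a separating vertex condenses the one in~\cite{BBSS}. What we add is
a form of the regularity argument that holds for induced subdigraphs, whose in-
and out-degrees may differ, and the observation that it settles the whole theorem.

\section{Basic Terminology}

All digraphs are finite and have neither loops nor parallel arcs. A digraph $D$
has vertex set $V(D)$, arc set $A(D)$ and order $|D|$, and $uv$ is the arc from
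$u$ to $v$. We write $d_D^+(v)$ and $d_D^-(v)$ for the out-degree and the
in-degree of $v$, and $\Delta^+(D)$ for the largest out-degree. A formula
containing $\pm$ is asserted for each of the two signs. We call $D$
\textbf{$k$-regular} if $d_D^\pm(v)=k$ for all $v$. The subdigraph induced by a
set $U$ is $D[U]$, and $D-U$ is the one induced by its complement. A
\textbf{digon} is a directed cycle of length two. A digraph is
\textbf{bidirected} if each arc lies in a digon, and \textbf{complete} if any two
vertices form a digon.

Neighbors, distances, components and connectivity refer to the underlying
undirected graph. A vertex $v$ of a connected digraph $D$ is \textbf{separating}
if $D-v$ has at least two components. A non-empty connected digraph without
separating vertices is \textbf{nonseparable}. The \textbf{blocks} of $D$ are its
maximal nonseparable subdigraphs; they are induced, and $\mathcal B(D)$ is the set
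of them. An \textbf{end-block} is a block containing at most one separating
vertex of $D$. Its non-separating vertices are called \textbf{inner}; they lie in
no other block and have all their neighbors in this one. A connected digraph with
a separating vertex has at least two end-blocks.

\section{DP-Colorings of Digraphs}

\subsection{Covers and Configurations}

The notions of this subsection are those of~\cite{BBSS}, apart from the word
``ring''. A \textbf{cover} $(X,H)$ of a digraph $D$ consists of pairwise disjoint
sets $X_v$ of \textbf{colors}, one set for each $v\in V(D)$, and a digraph $H$ on
their union, subject to two conditions.
\begin{itemize}
\item[\bf(C1)] Each arc of $H$ leads from $X_u$ to $X_v$ for some $uv\in A(D)$.
\item[\bf(C2)] For each $uv\in A(D)$, the set $M_{uv}$ of arcs of $H$ from $X_u$
to $X_v$ is a matching.
\end{itemize}
We call $M_{uv}$ \textbf{perfect} if it covers $X_u\cup X_v$. A
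\textbf{transversal} is a set $T$ made up of one color from each $X_v$. It is a
\textbf{coloring} of $D$ if $H[T]$ is acyclic, that is, has no directed cycle.

If $D$ is connected, the triple $(D,X,H)$ is a \textbf{configuration}. It is
\textbf{degree-feasible} if $|X_v|\ge\max\{d_D^+(v),d_D^-(v)\}$ for all $v$, and
\textbf{uncolorable} if there is no coloring. It is \textbf{minimal uncolorable}
if it is uncolorable while $(D,X,H-a)$ has a coloring for every $a\in A(H)$.

There are three kinds of \textbf{basic} configurations.
\begin{itemize}
\item In a \textbf{K-configuration}, $D$ is complete of order $n\ge1$, and $H$ is
the disjoint union of $n-1$ complete digraphs whose vertex sets are transversals.
(For $n=1$ there are no colors.)

\item In a \textbf{C-configuration}, $D$ is a directed cycle, each $X_v$ has one
element, and each $M_{uv}$ is perfect.

\item Let $D$ be a bidirected cycle $v_1,\dots,v_n$ with $n\ge4$, and let
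$X_{v_i}=\{x_i^1,x_i^2\}$. Let $H$ consist of the digons on $\{x_i^j,x_{i+1}^j\}$
for $1\le i<n$ and $j\in\{1,2\}$, together with two disjoint digons between
$X_{v_n}$ and $X_{v_1}$. We call this configuration a \textbf{ring}. It is
\textbf{straight} if the last two digons join colors with equal superscripts, and
\textbf{crossed} otherwise. A \textbf{BC-configuration} is a straight ring with
$n$ odd or a crossed ring with $n$ even.
\end{itemize}

To \textbf{merge} two configurations $(D^1,X^1,H^1)$ and $(D^2,X^2,H^2)$ that
share no vertices and no colors, identify a vertex $v^1$ of $D^1$ with a vertex
$v^2$ of $D^2$ and give the resulting vertex the color set
$X^1_{v^1}\cup X^2_{v^2}$. All other color sets are kept, and $H=H^1\cup H^2$. A
configuration is \textbf{constructible} if, up to the names of its vertices, it
arises from basic configurations by merging zero or more times.

\subsection{DP-Degree Colorable Digraphs}

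A connected digraph $D$ is \textbf{DP-degree colorable} if every degree-feasible
configuration $(D,X,H)$ has a coloring. We first check that the constructible
configurations are obstructions.

\begin{proposition}\label{prop:easy}
The following statements hold.
\begin{itemize}
\item[\upshape(a)] A ring is uncolorable if and only if it is a
{\upshape BC}-configuration.
\item[\upshape(b)] Every constructible configuration is uncolorable.
\item[\upshape(c)] If $(D,X,H)$ is constructible, then
$|A(H)|=\sum_{B\in\mathcal B(D)}\Delta^+(B)\,|A(B)|$. In particular, $|A(H)|$
depends only on $D$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In a coloring of a ring the superscripts must alternate along
$v_1,\dots,v_n$. An alternating transversal induces no arcs, except possibly a
digon between its colors at $v_n$ and $v_1$. This digon is present exactly if the
ring is straight and $n$ is odd, or crossed and $n$ is even.

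(b) A K-configuration has no transversal if $n=1$. If $n\ge2$, every transversal
meets one of the $n-1$ complete digraphs twice and so contains a digon. The only
transversal of a C-configuration induces a directed cycle, and BC-configurations
are covered by (a). Finally, a coloring of a merged configuration uses a color of
$X^j_{v^j}$ for some $j$, and then restricts to a coloring of $(D^j,X^j,H^j)$.

(c) In a basic configuration, $D$ is a single block and each $M_{uv}$ has
$\Delta^+(D)$ arcs. Both sides of the formula are additive under merging.
\end{proof}

The theorem we are going to prove says that there are no other minimal
obstructions.

\begin{theorem}[Bang-Jensen, Bellitto, Schweser and Stiebitz]\label{thm:main}
A degree-feasible configuration is minimal uncolorable if and only if it is
constructible.
\end{theorem}

We need two tools, both about partial colorings. Fix a configuration $(D,X,H)$
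and let $U\subseteq V(D)$. A \textbf{coloring of $D[U]$} is a set $T$, made up of
one color from each $X_u$ with $u\in U$, such that $H[T]$ is acyclic. We also call
$T$ a \textbf{partial coloring}, and write $D_T=D-U$ for the uncolored part. For
$v\in V(D_T)$ put
\begin{align*}
Y_v(T)&=\{x\in X_v \mid H[T\cup\{x\}]\text{ is acyclic}\},\\
X_v^+(T)&=\{x\in X_v \mid x\text{ has no out-neighbor in }T\},\\
X_v^-(T)&=\{x\in X_v \mid x\text{ has no in-neighbor in }T\}.
\end{align*}
The colors in $Y_v(T)$ are \textbf{available} at $v$. A directed cycle passes
through neither a sink nor a source, so
\begin{equation}\label{eq:avail}
X_v^\pm(T)\subseteq Y_v(T).
\end{equation}

The first tool is greedy coloring. Part (a), and part (b) for $T=\varnothing$,
also appear in \cite[Proposition~9]{BBSS}.

\begin{proposition}\label{prop:greedy}
Let $(D,X,H)$ be an uncolorable degree-feasible configuration.
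\begin{itemize}
\item[\upshape(a)] Every induced subdigraph of $D$ other than $D$ has a coloring.
\item[\upshape(b)] If $T$ is a partial coloring and $D_T$ is connected, then
$|X_v^\pm(T)|=d_{D_T}^\pm(v)$ for all $v\in V(D_T)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a partial coloring $T$ and $v\in V(D_T)$, consider the two surpluses
\[
s_v^\pm(T)=|X_v^\pm(T)|-d_{D_T}^\pm(v).
\]
Suppose that we color one more vertex $w\ne v$. If $vw\notin A(D)$, neither term
of $s_v^+$ changes. If $vw\in A(D)$, the out-degree drops by one, while $X_v^+(T)$
loses at most one color by (C2). So $s_v^+$ never decreases, and likewise $s_v^-$.
Degree-feasibility says that $s_v^\pm(\varnothing)\ge0$; hence all surpluses are
non-negative. By \eqref{eq:avail}, an uncolored vertex with an uncolored neighbor
therefore always has an available color.

Now let $D_T$ be connected and $v\in V(D_T)$. Color the other vertices of $D_T$ in
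order of non-increasing distance from $v$ in $D_T$. This is possible because each
of them, at its turn, has an uncolored neighbor closer to $v$. We obtain a
coloring $T'\supseteq T$ of $D-v$. Taking $T=\varnothing$ and restricting $T'$
gives (a). Since $D$ has no coloring, $Y_v(T')$ is empty. Thus
$0\le s_v^\pm(T)\le s_v^\pm(T')=0$, which is (b).
\end{proof}

The second tool comes from applying (b) before and after coloring a single vertex.

\begin{proposition}\label{prop:key}
Let $(D,X,H)$ be an uncolorable degree-feasible configuration, let $F$ be a
nonseparable induced subdigraph of $D$, and let $T$ be a coloring of $D-V(F)$.
Then all vertices of $F$ have the same number $r$ of available colors, and for
every arc $uv$ of $F$,
\begin{itemize}
\item[\upshape(a)] $d_F^+(u)=d_F^-(v)=r$, and
\item[\upshape(b)] $M_{uv}$ matches $Y_u(T)$ bijectively onto $Y_v(T)$.
\end{itemize}
\end{proposition}

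\begin{proof}
Let $uv\in A(F)$ and $y\in Y_v(T)$. The partial colorings $T$ and $T\cup\{y\}$
have the connected uncolored parts $F$ and $F-v$. By
Proposition~\ref{prop:greedy}(b),
\[
|X_u^+(T)|=d_F^+(u)\qquad\text{and}\qquad|X_u^+(T\cup\{y\})|=d_F^+(u)-1 .
\]
Hence $y$ has an in-neighbor in $X_u^+(T)$. So the matching $M_{uv}$ defines an
injection from $Y_v(T)$ into $X_u^+(T)\subseteq Y_u(T)$, and
\[
|Y_v(T)|\le d_F^+(u)\le|Y_u(T)| .
\]
Reversing all arcs of $D$ and $H$ changes neither the hypotheses nor the
available colors, and so we also have
\[
|Y_u(T)|\le d_F^-(v)\le|Y_v(T)| .
\]
Thus all these numbers are equal and the injection is a bijection. As $F$ is
connected, the common value is the same throughout $F$.
\end{proof}

A coloring $T$ as in Proposition~\ref{prop:key} always exists, by
Proposition~\ref{prop:greedy}(a). In particular, \emph{in every nonseparable
induced subdigraph of $D$, all non-zero in-degrees and out-degrees have one common
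value.}

\subsection{Proof of Theorem~\ref{thm:main}}

We set minimality aside and recover it at the end by counting arcs.

\begin{proposition}\label{prop:span}
If $(D,X,H)$ is an uncolorable degree-feasible configuration, then $(D,X,H')$ is
constructible for some spanning subdigraph $H'$ of $H$.
\end{proposition}

\begin{proof}
We use induction on $|D|$.

\case{1}{$D$ has a separating vertex $v$.}
Write $D=D^1\cup D^2$, where $D^1$ and $D^2$ are connected induced subdigraphs of
smaller order that share only $v$. Let $Z^j$ be the set of colors in $X_v$ that
occur in no coloring of $D^j$. A directed cycle within a transversal projects to a
directed cycle of $D$, which lies in $D^1$ or in $D^2$. Colorings of $D^1$ and
$D^2$ that agree at $v$ would therefore combine to a coloring of $D$. Hence
$X_v=Z^1\cup Z^2$.

By Proposition~\ref{prop:greedy}(a), $D^j-v$ has a coloring $T^j$. Every color of
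$Z^j$ has both an out-neighbor and an in-neighbor in $T^j$, by \eqref{eq:avail}.
So (C2) gives $|Z^j|\le d_{D^j}^\pm(v)$, and
\[
d_D^\pm(v)\le|X_v|\le|Z^1|+|Z^2|\le d_{D^1}^\pm(v)+d_{D^2}^\pm(v)=d_D^\pm(v).
\]
It follows that $Z^1$ and $Z^2$ are disjoint and that $|Z^j|=d_{D^j}^\pm(v)$.

Restrict the cover to $D^j$, keeping at $v$ only the colors of $Z^j$. The
resulting configuration $(D^j,X^j,H^j)$ is degree-feasible, and it is uncolorable
by the definition of $Z^j$. By induction, $H^j$ has a spanning subdigraph
$\tilde H^j$ such that $(D^j,X^j,\tilde H^j)$ is constructible. Merging these two
configurations at their copies of $v$ gives $(D,X,\tilde H^1\cup\tilde H^2)$, as
required.

\case{2}{$D$ is nonseparable.}
We show that $(D,X,H)$ itself is basic. Propositions~\ref{prop:greedy}(b)
and~\ref{prop:key}, with $T=\varnothing$ and $F=D$, yield an integer $k$ such that
\begin{equation}\label{eq:reg}
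D\text{ is $k$-regular, every $X_v$ has $k$ colors, and every $M_{uv}$ is perfect.}
\end{equation}
For $k=0$ this is the K-configuration of order one, and for $k=1$ it is a
C-configuration. For $k\ge2$ we use Proposition~\ref{prop:key} three more times.

\begin{claim}\label{cl:shape}
$D$ is complete or a bidirected cycle of length at least four.
\end{claim}

\begin{claimproof}
Suppose that $D$ is not complete. Let $w$ be any vertex, and let $F$ be any
end-block of the connected digraph $D-w$. An inner vertex of $F$ has no neighbor
outside $F$ except possibly $w$, so both its degrees in $F$ are at least $k-1>0$.
By Proposition~\ref{prop:key}(a), all these degrees have the same value $r$. Some
inner vertex is a neighbor of $w$, since $D$ is nonseparable, and so $r=k-1$.
Consequently $|F|\ge k$, and every inner vertex of $F$ forms a digon with $w$.

If $F=D-w$, then $k=d_D^+(w)=|D|-1$ and $D$ is complete, contrary to our
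assumption. So $D-w$ has at least two end-blocks, each with at least $k-1$ inner
vertices, and $w$ lies in at least $2(k-1)$ digons. Hence $2(k-1)\le k$. This
means that $k=2$ and that two digons contain all arcs at $w$. As $w$ was arbitrary,
$D$ is a bidirected cycle, and it is not a triangle because it is not complete.
\end{claimproof}

\begin{claim}
If $D$ is complete, then $(D,X,H)$ is a {\upshape K}-configuration.
\end{claim}

\begin{claimproof}
Let $x$ be any color, say $x\in X_w$. Apply Proposition~\ref{prop:key} to
$T=\{x\}$ and $F=D-w$, so that $r=k-1$. Each vertex $u\ne w$ has exactly one
unavailable color $x_u$, and being unavailable means forming a digon with $x$. For
distinct $u,v\ne w$, the perfect matching $M_{uv}$ takes $X_u\setminus\{x_u\}$ onto
$X_v\setminus\{x_v\}$, and therefore contains $x_ux_v$. So $x$ lies in a
transversal that induces a complete digraph of order $k+1$. This digraph is a
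component of $H$, because $H$ is $k$-regular by \eqref{eq:reg}. Hence $H$ consists
of $k=|D|-1$ such components.
\end{claimproof}

\begin{claim}
If $D$ is a bidirected cycle of length at least four, then $(D,X,H)$ is a
{\upshape BC}-configuration.
\end{claim}

\begin{claimproof}
Let $u$ and $v$ be neighbors. Apply Proposition~\ref{prop:key} to the digon
$F=D[\{u,v\}]$ and any coloring of $D-V(F)$. Here $r=1$, and the two available
colors form a digon. As $M_{uv}$ and $M_{vu}$ are perfect and $k=2$, the other two
colors of $X_u\cup X_v$ form a digon as well. Numbering the colors along the cycle,
we see that $(D,X,H)$ is a ring, and Proposition~\ref{prop:easy}(a) applies.
\end{claimproof}

The three claims settle Case~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(D,X,H)$ be degree-feasible. If it is minimal uncolorable, take $H'$ from
Proposition~\ref{prop:span}. By Proposition~\ref{prop:easy}(b), $(D,X,H')$ is
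uncolorable, so minimality forces $H'=H$. Thus $(D,X,H)$ is constructible.

Conversely, let $(D,X,H)$ be constructible. It is uncolorable by
Proposition~\ref{prop:easy}(b). If $(D,X,H-a)$ were uncolorable for some arc $a$,
then Proposition~\ref{prop:span} would give a constructible configuration
$(D,X,H')$ with $|A(H')|<|A(H)|$. This contradicts
Proposition~\ref{prop:easy}(c).
\end{proof}

\section{Concluding Remarks}

Propositions~\ref{prop:easy}(b) and~\ref{prop:span} show that a connected digraph
fails to be DP-degree colorable exactly if it carries a constructible
configuration, that is, if each block carries a basic one. This recovers the
following result of~\cite{BBSS}.

\begin{corollary}
The connected digraphs that are not {\upshape DP}-degree colorable are those in
which every block is a complete digraph, a directed cycle or a bidirected cycle.
\end{corollary}

Neither Theorem~\ref{thm:HM} nor the undirected theorem was used above, and both
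follow from Proposition~\ref{prop:span}. For Theorem~\ref{thm:HM}, put
$X_v=\{v\}\times L(v)$ and draw an arc from $(u,c)$ to $(v,c)$ whenever
$uv\in A(D)$ and $c\in L(u)\cap L(v)$. No component of this cover meets a set
$X_v$ twice, so crossed rings, and with them bidirected even cycles of length at
least four, do not occur as blocks. The equality of the degrees is
Proposition~\ref{prop:greedy}(b) with $T=\varnothing$. For a simple graph with a
cover, turn every edge of both into a digon. The colorings are then the
independent transversals, and we obtain the description of uncolorable covers
given for simple graphs in~\cite{KO,Sch}.

Finally, Proposition~\ref{prop:key}(a) does not by itself forbid an induced cycle
whose arcs alternate in direction, since all non-zero degrees of such a cycle equal
two. Excluding these cycles takes a large part of Claim~6 in~\cite{BBSS}. Here they
need no separate treatment, because Claim~\ref{cl:shape} looks only at end-blocks
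of $D-w$, whose inner vertices are neither sources nor sinks.

\end{document}
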